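\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\hp}{\hat\varphi}
\DeclareMathOperator{\Morse}{Morse}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Allen--Cahn solutions asymptotic to a minimal cone: a short proof}
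\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agudelo and Rizzi showed that a nondegenerate minimal hypersurface $\Sigma\subset\R^{N+1}$, $N\ge3$, asymptotic to a minimal cone gives rise to entire solutions of $\Delta u=W'(u)$, and they compared the Morse index of these solutions with that of $\Sigma$. We give a short self-contained proof. The gluing procedure and the Lyapunov--Schmidt reduction are replaced by one fixed point problem for one function, and the analysis of eigenfunctions by a direct comparison of quadratic forms. The potential is only of class $C^2$. We obtain the equality of the indices except in one threshold case, of which we know no example and in which an estimate used in the original argument fails. In that case we prove that the indices differ by at most one.
\end{abstract}
\maketitle

\section{Introduction}

We study bounded solutions of
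\begin{equation}\label{AC}
\Delta u-W'(u)=0\quad\text{in }\R^{N+1},\qquad N\ge3,
\end{equation}
where $W\in C^2(\R)$ is even, vanishes at two points $\pm a$ with $a>0$, is positive elsewhere, and satisfies $W''(\pm a)>0$. The choice $W(u)=(1-u^2)^2/4$ gives the Allen--Cahn equation. Agudelo and Rizzi \cite{AR} constructed solutions whose nodal set is asymptotic to a given minimal cone, which need not be stable or symmetric, and studied their Morse index. Our purpose is to give a simpler proof of their theorem.

Let $\Gamma\subset\mathbb S^N$ be a closed embedded minimal hypersurface; it is connected by Frankel's theorem \cite{Fr}. Let $C=\{r\theta:r>0,\ \theta\in\Gamma\}$ be the cone over $\Gamma$, with unit normal $\nu_C$. Let $\Sigma\subset\R^{N+1}$ be a smooth, complete, embedded minimal hypersurface, and let $S$ be a subgroup of $O(N+1)$, possibly trivial. The hypotheses are:
\begin{itemize}
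\item[(H1)] $C$ is $S$-invariant;
\item[(H2)] $\Sigma$ is $S$-invariant;
\item[(H3)] outside a compact set, $\Sigma$ is a graph $\{r\theta+w(r,\theta)\nu_C(\theta):r>R,\ \theta\in\Gamma\}$, where $w$ is smooth and $\|w(r,\cdot)\|_{C^2(\Gamma)}\to0$ as $r\to\infty$.
\end{itemize}
Then $\Sigma$ divides $\R^{N+1}$ into two domains $\Omega_\pm$, and we let its unit normal $\nu_\Sigma$ point into $\Omega_+$. It is understood that $S$ preserves each of these domains, since otherwise no $S$-invariant function could satisfy conclusion (1) below. In \cite{AR} it is also assumed that $C$ is not a hyperplane and that $S$ is its full symmetry group. We do not need this.

Put $m:=\frac{N-2}{2}$. The cone is \emph{stable} if the lowest eigenvalue of $-\Delta_\Gamma-|A_\Gamma|^2$ is at least $-m^2$, and \emph{strictly stable} if it is larger. Let $J_\Sigma=\Delta_\Sigma+|A_\Sigma|^2$ be the Jacobi operator. We write $D_\nu(\Sigma)$ for the space of solutions of $J_\Sigma\varphi=0$ with $\varphi=O(|y|^\nu)$ at infinity, and $D_\nu(\Sigma,S)$ for its $S$-invariant elements. Set
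\[
\bar\nu:=\inf\{\nu\in\R:\ y\cdot\nu_\Sigma(y)=o(|y|^\nu)\text{ as }|y|\to\infty\}.
\]

\begin{definition}[\cite{AR2,AR}]
$\Sigma$ is \emph{$S$-dilation-nondegenerate} if $\bar\nu>2-N$ and $D_\nu(\Sigma,S)=\{0\}$ for all $\nu<\bar\nu$. It is \emph{dilation-nondegenerate} if the same holds with $D_\nu(\Sigma)$ in place of $D_\nu(\Sigma,S)$.
\end{definition}

\begin{definition}
The index $\ind Q$ of a quadratic form $Q$ on $C_c^\infty$ is the supremum of the dimensions of the subspaces on which $Q$ is negative definite. We set $\Morse(u):=\ind\bQ_u$ and $\Morse(\Sigma):=\ind\cQ_\Sigma$, where
\[
\bQ_u(\psi):=\int_{\R^{N+1}}|\nabla\psi|^2+W''(u)\psi^2,\qquad
\cQ_\Sigma(\varphi):=\int_\Sigma|\nabla\varphi|^2-|A_\Sigma|^2\varphi^2 .
\]
\end{definition}

By density, these indices do not change if $C^1_c$ test functions are allowed.

Solutions concentrating on a prescribed nondegenerate minimal hypersurface were obtained on compact manifolds by Pacard and Ritor\'e \cite{PR}; De Philippis and Pigati \cite{DP} later gave a variational proof. In Euclidean space, del Pino, Kowalczyk and Wei built such solutions from a minimal graph \cite{dPKW1}, and from minimal surfaces of finite total curvature \cite{dPKW2}, where they also computed the index. Pacard and Wei \cite{PW} treated minimizing cones and suggested that nondegeneracy should suffice. This is what \cite{AR} confirms. We prove the following.

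\begin{theorem}\label{main}
Let $N\ge3$ and let $W$ be as above. Assume that (H1)--(H3) hold and that $\Sigma$ is $S$-dilation-nondegenerate. Then \eqref{AC} has a family $\{u_\eps\}_{\eps\in(0,\eps_0)}$ of bounded $S$-invariant solutions with these properties.
\begin{enumerate}
\item As $\eps\to0$, $u_\eps(\cdot/\eps)\to\pm a$ locally uniformly in $\Omega_\pm$.
\item $\Morse(u_\eps)\ge\Morse(\Sigma)$.
\item If moreover $\Sigma$ is dilation-nondegenerate and $\bar\nu\ge-m$, then $\Morse(u_\eps)=\Morse(\Sigma)$, except possibly when
\begin{equation}\label{R}\tag{R}
C\text{ is stable but not strictly stable, and }D_{-m}(\Sigma)\neq\{0\}.
\end{equation}
In that case $\Morse(u_\eps)\le\Morse(\Sigma)+1$.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{AR} with one difference: there the equality in (3) is asserted in case \eqref{R} too. We do not prove it in that case, and Remark \ref{gap} explains why the argument of \cite{AR} does not appear to prove it either. The exception can arise only if $\bar\nu=-m$, and we know of no cone as above that is stable without being strictly stable. On the other hand, our proof uses just the two derivatives of $W$ that are assumed, whereas the computations in \cite{AR} involve $W'''$. It also gives a single $\eps_0$ when $\Morse(\Sigma)=\infty$.
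\end{remark}

In \cite{AR} the problem is split into an outer, an inner and a bifurcation equation, which are solved by three nested contraction arguments. The index is then found by following eigenfunctions of truncated problems as $\eps\to0$. We make three changes.

First, let $\phi$ be the correction to the approximate solution and $P\phi$ its component along the approximate kernel. Instead of imposing $P\phi=0$ and solving afterwards for the displacement $h$ of the interface, we \emph{define} $h$ by the Jacobi equation $Jh=P\phi$. The error caused by $h$ then makes the linearized operator coercive on all of $\R^{N+1}$. One equation for $\phi$ remains, and it is solved with no gluing and no Lipschitz estimates. Second, we put the curvature correction inside the argument of the heteroclinic, which saves a derivative of $W$. Third, we compare $\bQ_{u_\eps}$ with $\cQ_\Sigma$ directly, using the normal derivative of the exact solution as the profile of the test functions.

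Several ingredients are borrowed. The shifted Fermi coordinates and the curvature correction come from \cite{PR,dPKW1,dPKW2}. Adding the projection on the kernel to make an operator invertible is E.~Schmidt's device in bifurcation theory \cite{VT}. Writing a solution as a function of a phase is classical, see for instance \cite{Il}, and the exponential weights are Agmon's \cite{Ag}. The splitting of test functions in Section \ref{s:morse} follows \cite{dPKW2,CM}, and testing with derivatives of the solution underlies the inner variations of \cite{Le,Ga}.

Section \ref{s:jacobi} contains what we need about $J_\Sigma$, and Section \ref{s:appl} records two consequences of the theorem. Section \ref{s:ode} treats the one-dimensional problem. The solutions are constructed in Section \ref{s:constr} and their index is estimated in Section \ref{s:morse}. The letter $c$ denotes positive constants independent of $\eps$.

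\section{Linear theory for the Jacobi operator}\label{s:jacobi}

For large $\lambda$, the function $\lambda^{-1}w(\lambda\,\cdot)=O(1/\lambda)$ describes a minimal graph over a fixed annulus of $C$. Savin's theorem \cite[Theorem 1.1]{Sa} gives an interior $C^{2,\alpha}$ bound for uniformly small solutions of a smooth elliptic equation that is solved by $0$ and is uniformly elliptic near $0$. By Schauder estimates, our function is then $O(1/\lambda)$ in every $C^k$ norm. Hence, with $\jy:=(1+|y|^2)^{1/2}$,
\begin{equation}\label{curv}
|\nabla^kA_\Sigma|\le c_k\jy^{-1-k},
\end{equation}
and the normal segments of length $c^{-1}\jy$ form a tubular neighbourhood of $\Sigma$. Elliptic estimates hold uniformly on the rescaled balls of radius $c^{-1}\jy$.

On the end of $\Sigma$ we use the coordinates $s=\log r$ and $\theta\in\Gamma$, and we write $\varphi=e^{-ms}\hp(s,\theta)$. The volume element is $(1+O(e^{-s}))e^{Ns}ds\,d\theta$, and
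\begin{equation}\label{cyl}
J_\Sigma\varphi=e^{-(m+2)s}\big(\hp_{ss}-\cA\hp+\mathcal R\hp\big),\qquad \cA:=-\Delta_\Gamma-|A_\Gamma|^2+m^2,
\end{equation}
where $\mathcal R$ is a second order operator whose coefficients and their derivatives are $O(e^{-s})$. Let $\Lambda_0^2<\Lambda_1^2\le\dots$ be the eigenvalues of $\cA$, finitely many of which may be negative. Thus $C$ is stable if $\Lambda_0^2\ge0$ and strictly stable if $\Lambda_0^2>0$. We fix once and for all
\[
\sigma\in(0,\tfrac14)\quad\text{such that}\quad 2-N+\sigma<\bar\nu\quad\text{and}\quad m-\sigma\ne|\operatorname{Re}\Lambda_j|\ \text{ for all }j.
\]

The first result is a case of the theory of Lockhart and McOwen \cite{LM}; see also \cite{AR2}. We include the proof.

\begin{proposition}\label{p:inv}
There is a linear map which assigns to each $S$-invariant $f$, for which the right-hand side below is finite, an $S$-invariant weak solution of $J_\Sigma h=f$ with
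\begin{equation}\label{inv}
\int_\Sigma\jy^{2\sigma-N}h^2\le c\int_\Sigma\jy^{2\sigma+4-N}f^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\|\varphi\|_1^2:=\int_\Sigma\jy^{N-4-2\sigma}\varphi^2$ and $\|\varphi\|_2^2:=\int_\Sigma\jy^{N-2\sigma}\varphi^2$. We claim that
\begin{equation}\label{dual}
\|\varphi\|_1\le c\|J_\Sigma\varphi\|_2\qquad\text{for all $S$-invariant }\varphi\in C_c^\infty(\Sigma).
\end{equation}
With $\ell:=m-\sigma$ we have $|(i\xi-\ell)^2-\Lambda_j^2|\ge c^{-1}(1+\xi^2+|\Lambda_j|^2)$ for all $\xi\in\R$ and all $j$. The Fourier transform in $s$ and the eigenfunction expansion in $\theta$ therefore give, for compactly supported $\hp$,
\[
\|e^{\ell s}\hp\|_{H^2(\R\times\Gamma)}\le c\|e^{\ell s}(\hp_{ss}-\cA\hp)\|_{L^2(\R\times\Gamma)} .
\]
If $\varphi$ is supported far out on the end, the term $\mathcal R\hp$ in \eqref{cyl} can be absorbed, and we get $\|\varphi\|_1\le c\|J_\Sigma\varphi\|_2$. Using a cutoff, we find a compact set $K$ such that, for all $\varphi\in C_c^\infty(\Sigma)$,
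\[
\|\varphi\|_1\le c\big(\|J_\Sigma\varphi\|_2+\|\varphi\|_{H^1(K)}\big).
\]
Suppose that the $\varphi_k$ are $S$-invariant, $\|\varphi_k\|_1=1$ and $\|J_\Sigma\varphi_k\|_2\to0$. By interior estimates a subsequence converges in $H^1_{loc}$ to an $S$-invariant Jacobi field $\varphi$, and the last inequality shows that $\varphi\ne0$. Since $\|\varphi\|_1\le1$, elliptic estimates give $\varphi\in D_{2-N+\sigma}(\Sigma,S)=\{0\}$. This contradiction proves \eqref{dual}.

By \eqref{dual}, the functional $J_\Sigma\varphi\mapsto\int f\varphi$, defined for $S$-invariant $\varphi\in C_c^\infty(\Sigma)$, is bounded in the norm $\|\cdot\|_2$. The Riesz theorem in the closure of its domain yields an $S$-invariant $h$, linear in $f$, which satisfies \eqref{inv} and $\int hJ_\Sigma\varphi=\int f\varphi$. By averaging over the compact group $\overline S$, this identity holds for every test function.
\end{proof}

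Next we show that the index of $\Sigma$ survives small perturbations of $\cQ_\Sigma$. For $\mu\in\R$ put
\[
[\varphi]^2:=\int_\Sigma\jy^{-\sigma}\big(|\nabla\varphi|^2+\jy^{-2}\varphi^2\big),\qquad \cQ^\mu(\varphi):=\cQ_\Sigma(\varphi)+\mu[\varphi]^2 .
\]

\begin{proposition}\label{p:ind}
For $|\mu|$ small, $\ind\cQ^\mu\ge\Morse(\Sigma)$. If $\Sigma$ is dilation-nondegenerate and $\bar\nu\ge-m$, then equality holds unless \eqref{R} does, and in any case $\ind\cQ^\mu\le\Morse(\Sigma)+1$.
\end{proposition}

\begin{proof}
For $\varphi$ compactly supported in $\{s>s_0\}$, let $\cQ_C(\varphi):=\iint(\hp_s^2+\hp\,\cA\hp)\,ds\,d\theta$. By \eqref{cyl},
\begin{equation}\label{QC}
|\cQ_\Sigma(\varphi)-\cQ_C(\varphi)|+[\varphi]^2\le c\iint e^{-\sigma s}\big(|\nabla\hp|^2+\hp^2\big)\,ds\,d\theta .
\end{equation}

\emph{Step 1: unstable cones.} If $\Lambda_0^2<0$, there is a compactly supported $\hp$ with $\cQ_C(\varphi)<0$. Translation in $s$ preserves $\cQ_C$ and sends the right-hand side of \eqref{QC} to zero. Distant translates with disjoint supports show that $\ind\cQ^\mu=\infty$ for every $\mu$, including $\mu=0$. The proposition follows in this case.

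\emph{Step 2: stable cones.} From now on $\cA\ge0$. We have
\[
\hp^2\le(s-s_0)\int\hp_s^2\,ds,\qquad\int_\Gamma|\nabla_\Gamma\hp|^2\le\int_\Gamma\hp\,\cA\hp+c\int_\Gamma\hp^2 .
\]
So the right-hand side of \eqref{QC} is at most $ce^{-\sigma s_0}\cQ_C(\varphi)$. For a large fixed $s_0$ it follows that $\cQ_\Sigma(\varphi)\ge c^{-1}([\varphi]^2+\iint\hp_s^2)$. Choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in a compact set disjoint from $\{s>s_0+1\}$ and $\chi_2$ is supported in $\{s>s_0\}$. The identity
\[
\cQ_\Sigma(\varphi)=\cQ_\Sigma(\chi_1\varphi)+\cQ_\Sigma(\chi_2\varphi)-\int_\Sigma(|\nabla\chi_1|^2+|\nabla\chi_2|^2)\varphi^2
\]
shows that for a suitable nonnegative $p\in C_c^\infty(\Sigma)$ and all $\varphi\in C_c^\infty(\Sigma)$,
\begin{equation}\label{norm}
\|\varphi\|^2:=\cQ_\Sigma(\varphi)+\int_\Sigma p\,\varphi^2\ \ge\ c^{-1}\Big([\varphi]^2+\iint_{s>s_0+1}\hp_s^2\Big).
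\end{equation}
Let $\cH$ be the completion of $C_c^\infty(\Sigma)$ in this norm. It embeds in $H^1_{loc}(\Sigma)$, by \eqref{norm} and because the scalar product of $\varphi\in\cH$ with a test function $\psi$ is $\int\varphi(p\psi-J_\Sigma\psi)$. By Rellich's theorem, $\cQ_\Sigma$ is represented on $\cH$ by the identity minus a compact operator. Hence $\cH=\cH_-\oplus\cH_0\oplus\cH_+$, where $\pm\cQ_\Sigma\ge c^{-1}\|\cdot\|^2$ on $\cH_\pm$, the space $\cH_0$ consists of Jacobi fields, and $\dim\cH_-=\Morse(\Sigma)<\infty$. By \eqref{norm}, $\cQ^\mu$ is still negative on $\cH_-$ and positive on $\cH_+$ when $|\mu|$ is small. Therefore
\[
\Morse(\Sigma)\le\ind\cQ^\mu\le\Morse(\Sigma)+\dim\cH_0 .
\]

\emph{Step 3: the null space.} Let $\varphi\in\cH_0$. Since $\hp_s\in L^2$, we have $\|\hp(s,\cdot)\|_{L^2(\Gamma)}=O(s^{1/2})$. By elliptic estimates $\hp$ and its derivatives obey the same bound, so $\hp_{ss}-\cA\hp=O(e^{-s/2})$. Write $\hp=\beta(s)e_0+\hp^\perp$, where $e_0$ spans $\ker\cA$ and $\hp^\perp$ is orthogonal to it; if $\Lambda_0^2>0$ we take $\beta=0$.

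From $\beta''=O(e^{-s/2})$ and $\beta'\in L^2$ we get $\beta=\beta_\infty+O(e^{-s/2})$. If $\Lambda^2$ is the least positive eigenvalue of $\cA$, then $F(s):=\int_\Gamma(\hp^\perp)^2$ satisfies
\[
F''\ge2\Lambda^2F-ce^{-s/2}F^{1/2}\ge\Lambda^2F-ce^{-s},\qquad F=O(s).
\]
The maximum principle gives $F=O(e^{-2\delta s})$ for $0<2\delta<\min\{\Lambda,1\}$. By elliptic estimates, $\hp=\beta_\infty e_0+O(e^{-\delta s})$.

Now let $\Sigma$ be dilation-nondegenerate with $\bar\nu\ge-m$. If $\beta_\infty=0$, then $\varphi\in D_{-m-\delta}(\Sigma)=\{0\}$. So $\dim\cH_0\le1$. If $\cH_0\neq\{0\}$, then $\Lambda_0=0$ and $\cH_0\subset D_{-m}(\Sigma)$, which is \eqref{R}.
\end{proof}

\section{Two consequences of Theorem \ref{main}}\label{s:appl}

\begin{corollary}
Let $u_\eps$ be the solutions of Theorem \ref{main}.
\begin{enumerate}
\item If $C$ is unstable, then $\Morse(u_\eps)=\infty$.
\item If $C$ is strictly stable, and $\Sigma$ is stable and dilation-nondegenerate with $\bar\nu\ge-m$, then $u_\eps$ is stable.
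\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $\Morse(\Sigma)=\infty$ by Step 1 above. In the second, \eqref{R} does not hold.
\end{proof}

For the Lawson cones $\Lambda_0^2=m^2-(N-1)$, which is negative for $3\le N\le6$ and positive for $N\ge7$. So \eqref{R} occurs in none of the examples over these cones in \cite[Section 3]{AR}.

\section{The heteroclinic solution: ODE analysis}\label{s:ode}

Let $v_\star:\R\to(-a,a)$ solve $v_\star'=\sqrt{2W(v_\star)}$ with $v_\star(0)=0$. It is odd and of class $C^3$, it tends to $\pm a$ at $\pm\infty$, and $v_\star''=W'(v_\star)$. Put $c_\star:=\int_\R(v_\star')^2$ and $b:=v_\star''/v_\star'$, and fix $\gamma\in(0,\sqrt{W''(a)})$.

\begin{lemma}\label{l:ode}
\begin{enumerate}
\item The function $b$ is bounded and Lipschitz, and $v_\star-a\sign t$, $v_\star'$, $v_\star''$, $v_\star'''$ are $O(e^{-\gamma|t|})$.
\item The equation $\eta''+2b\eta'=t$ has a solution $\eta\in C^3(\R)$ such that $\eta$ and its first three derivatives are $O(1+t^2)$.
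\item There is $\lambda\in(0,W''(a))$ such that for all $f\in H^1(\R)$
\[
\int_\R\big((f')^2+W''(v_\star)f^2\big)+\Big(\int_\R fv_\star'\Big)^2\ge\lambda\int_\R f^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $b=W'(v_\star)/\sqrt{2W(v_\star)}\to\mp\sqrt{W''(a)}$ as $t\to\pm\infty$, and $b'=W''(v_\star)-b^2$. The decay follows from $b=(\log v_\star')'$ and $v_\star'''=W''(v_\star)v_\star'$.

(2) Take $\eta(0)=0$ and $\eta'(t)=-v_\star'(t)^{-2}\int_t^\infty s\,v_\star'(s)^2ds$, which is an even function. For $s\ge t$ and $t$ large we have $v_\star'(s)\le v_\star'(t)e^{-\gamma(s-t)}$, so $\eta'=O(1+|t|)$. The equation bounds $\eta''$ and $\eta'''$.

(3) The operator $-\partial_t^2+W''(v_\star)$ has essential spectrum $[W''(a),\infty)$, and $v_\star'>0$ lies in its kernel. So $0$ is its lowest eigenvalue, and it is simple and isolated.
\end{proof}

\section{Construction of the solutions}\label{s:constr}

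\subsection{The Fermi coordinates}
From now on $\eps$ is small. Let $M:=\eps^{-1}\Sigma$, with Jacobi operator $J_M=\Delta_M+q$, where $q:=|A_M|^2$. Let
\[
\rho(x):=(\eps^{-2}+|x|^2)^{1/2}\ge\eps^{-1},
\]
and let $t$ be the signed distance to $M$, positive in $\eps^{-1}\Omega_+$. We use the coordinates $(y,t)$ in
\[
\cN:=\{y+t\nu_M(y):\ y\in M,\ |t|<2\rho(y)^{1/2}\},
\]
where $\rho(x)$ and $\rho(y)$ are comparable. Functions on $M$ are extended to $\cN$ as constants along the normal segments. The symbol $O^*(B)$ denotes a quantity bounded by $c(1+|t|)^cB$.

The metric in $\cN$ is $dt^2+g_t$ with $g_t=g_M((I-tA_M)\,\cdot,(I-tA_M)\,\cdot)$. By \eqref{curv}, $|\nabla^kq|\le c\rho^{-2-k}$, $|\nabla^kt|\le c\rho^{1-k}$, and
\begin{equation}\label{metric}
g_t=(1+O(\rho^{-1/2}))g_M,\qquad dx=j\,dy\,dt,\qquad j=1+O(\rho^{-1/2}).
\end{equation}
The Hessian of $t$ annihilates $\nabla t$. Its other eigenvalues are $-k_i/(1-tk_i)$, where the principal curvatures $k_i$ have sum zero. Thus
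\begin{equation}\label{dist}
\Delta t=-tq+O^*(\rho^{-3}),\qquad-\partial_t\Delta t=|\nabla^2t|^2=q+O^*(\rho^{-3}).
\end{equation}
For a function $f$ on $M$ we have $\nabla f\perp\nabla t$ and, with $B:=|\nabla_M^2f|+\rho^{-1}|\nabla_Mf|$,
\begin{equation}\label{ext}
|\nabla^2f|\le cB,\qquad\Delta f=\Delta_Mf+O^*(\rho^{-1}B).
\end{equation}

Fix $\chi_0\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Let $\chi:=\chi_0(t/\rho(y)^{1/2})$, extended by zero outside $\cN$. Then $|\nabla\chi|+|\nabla^2\chi|\le c\rho^{-1/2}$ and $|\nabla_y\chi|\le c\rho^{-1}$. Wherever $\chi\ne1$ we have $|t|\ge c^{-1}\rho^{1/2}$, so a quantity $O^*(e^{-\gamma|t|})$ is smaller there than any power of $1/\rho$. We call such terms \emph{negligible}. Finally, define
\[
V:=W''(v_\star(t)),\qquad z:=\chi v_\star'(t),\qquad P\phi(y):=\int z(y,t)\phi(y,t)\,dt,\qquad\|f\|_*:=\|\rho^{2+2\sigma}f\|_{L^\infty}.
\]

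\subsection{The approximate solution}
Our only unknown is a function $\phi$ in the set
\[
\cB:=\{\phi\in C^1(\R^{N+1}):\ \phi\text{ is $S$-invariant},\ \|\phi\|_*+\|\nabla\phi\|_*\le1\},
\]
which is closed and convex in $C^1_{loc}(\R^{N+1})$. All constants below are uniform in $\phi\in\cB$. Let $h$ be the solution of
\begin{equation}\label{defh}
J_Mh=P\phi
\end{equation}
given by Proposition \ref{p:inv} after rescaling.

\begin{lemma}\label{l:h}
The function $h$ depends continuously on $\phi\in\cB$ in $C^2_{loc}(M)$. It is uniformly bounded in $C^{2,\sigma/2}$, and
\[
|h|+\rho|\nabla_Mh|+\rho^2|\nabla_M^2h|\le c\,\eps^{\sigma/2}\rho^{-\sigma}.
\]
\end{lemma}

\begin{proof}
We have $|P\phi|+|\nabla_MP\phi|\le c\rho^{-2-2\sigma}$. Rescaling \eqref{inv} gives
\[
\int_M\rho^{2\sigma-N}h^2\le c\int_M\rho^{2\sigma+4-N}(P\phi)^2\le c\int_M\rho^{-2\sigma-N}\le c\,\eps^{2\sigma}.
\]
The Schauder estimate with exponent $\alpha=\sigma/2$ on balls of radius $c^{-1}\rho$ then yields
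\[
|h|+\rho|\nabla_Mh|+\rho^2|\nabla_M^2h|+\rho^{2+\alpha}[\nabla_M^2h]_\alpha\le c\big(\eps^\sigma\rho^{-\sigma}+\rho^{2+\alpha}\rho^{-2-2\sigma}\big)\le c\,\eps^{\sigma/2}\rho^{-\sigma}.
\]
For the continuity, apply the same two estimates to differences and use dominated convergence.
\end{proof}

The approximate solution is
\[
U:=\chi\,v_\star(\Theta)+(1-\chi)\,a\sign t,\qquad\Theta:=\tau+q\,\eta(\tau),\qquad\tau:=t-h(y).
\]
The difference $\Theta-t$ is bounded in $\cN$, so the first three derivatives of $v_\star$ at $\Theta$ are $O(e^{-\gamma|t|})$. By Lemma \ref{l:h} and \eqref{ext},
\begin{equation}\label{Theta}
\Theta-t=O^*(\rho^{-\sigma}),\qquad\nabla(\Theta-t)=O^*(\rho^{-1-\sigma}),\qquad\nabla^2(\Theta-t)=O^*(\rho^{-2}).
\end{equation}

\begin{lemma}\label{l:err}
We have $|U-v_\star(t)|\le c\rho^{-\sigma}$ and $\|\Delta U-W'(U)+zP\phi\|_*\le c\,\eps^\sigma$.
\end{lemma}

\begin{proof}
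Where $\chi\neq1$, both quantities are negligible. Where $\chi=1$, the first bound follows from \eqref{Theta}. For the second, \eqref{dist}, \eqref{ext} and \eqref{defh} give
\[
|\nabla\tau|^2=1+|\nabla h|^2,\qquad\Delta\tau=-tq-\Delta_Mh+O^*(\rho^{-3})=-\tau q-P\phi+O^*(\rho^{-3}).
\]
Consequently
\[
\Delta\Theta=-P\phi+q\big(\eta''(\tau)-\tau\big)+O^*(\rho^{-3}),\qquad|\nabla\Theta|^2-1=|\nabla h|^2+2q\eta'(\tau)+O^*(\rho^{-3}).
\]
Since $b$ is Lipschitz, $b(\Theta)=b(\tau)+O^*(\rho^{-2})$. The terms of order $q$ therefore cancel by the equation for $\eta$:
\begin{align*}
\Delta U-W'(U)&=v_\star'(\Theta)\big[\Delta\Theta+b(\Theta)(|\nabla\Theta|^2-1)\big]\\
&=v_\star'(\Theta)\big[-P\phi+b(\Theta)|\nabla h|^2+O^*(\rho^{-3})\big].
\end{align*}
To finish, note that $|v_\star'(\Theta)-z|\le c\rho^{-\sigma}\le c\eps^\sigma$, and that $|\nabla h|^2$ and $\rho^{-3}$ are both at most $c\,\eps^\sigma\rho^{-2-2\sigma}$.
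\end{proof}

\subsection{The linear problem}
The term $zP\phi$ in Lemma \ref{l:err} leads us to the operator
\[
\cL\phi:=-\Delta\phi+V\phi+zP\phi\qquad\text{on }\R^{N+1},
\]
which does not depend on $h$. The next lemma will be used both for existence and for the index.

\begin{lemma}\label{l:coer}
For all $\psi\in H^1(\R^{N+1})$,
\[
E(\psi):=\int_{\R^{N+1}}\big(|\nabla\psi|^2+V\psi^2\big)+\int_M(P\psi)^2\ge c^{-1}\|\psi\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:ode}(3) to $\chi\psi$ on each normal segment and integrate over $M$. As $j-1$ and $\nabla\chi$ are $O(\eps^{1/2})$, we obtain
\[
\int\chi^2\big(|\nabla\psi|^2+V\psi^2\big)+\int_M(P\psi)^2\ge\lambda\int\chi^2\psi^2-c\eps^{1/2}\|\psi\|_{H^1}^2 .
\]
Where $\chi\ne1$ we have $V\ge\lambda$. Hence $E(\psi)\ge\lambda\|\psi\|_{L^2}^2-c\eps^{1/2}\|\psi\|_{H^1}^2$. Add to this a small multiple of the inequality $E(\psi)\ge\|\nabla\psi\|_{L^2}^2-c\|\psi\|_{L^2}^2$.
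\end{proof}

Let $X$ be the Banach space of $\phi\in C^1(\R^{N+1})$ with $\|\phi\|_X:=\|\phi\|_*+\|\nabla\phi\|_*+\|\Delta\phi\|_*<\infty$.

\begin{proposition}\label{p:lin}
If $\|f\|_*<\infty$, then $\cL\phi=f$ has a unique solution $\phi\in X$, and $\|\phi\|_X\le c\|f\|_*$.
\end{proposition}

\begin{proof}
For $\beta\in[0,1]$ put $\cL_\beta:=(1-\beta)(1-\Delta)+\beta\cL$. The equation $\cL_0\phi=f$ is solved in $X$ by convolution with the Bessel kernel. By the method of continuity \cite[Theorem 5.2]{GT}, it suffices to prove that $\|\phi\|_X\le c\|f\|_*$ whenever $\phi\in X$ and $\cL_\beta\phi=f$.

Fix $x_0$ and a small $\kappa\in(0,\gamma/2)$. Let $\omega:=e^{-\kappa|x-x_0|}$ and $\psi:=\omega\phi\in H^1$, and test the equation with $\omega^2\phi$. The Laplacian contributes $\int|\nabla\psi|^2-\kappa^2\psi^2$. With $\omega_0:=\omega|_M$, the nonlocal term is $\beta$ times
\[
\int\omega^2\phi\,zP\phi\,dx=\int_MP\Big(\frac{\omega_0}{\omega}\psi\Big)\,P\Big(\frac{j\omega}{\omega_0}\psi\Big)\,dy .
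\]
Both multipliers of $\psi$ differ from $1$ by at most $c(\kappa+\eps^{1/2})(1+|t|)e^{\kappa|t|}$, while $z\le ce^{-\gamma|t|}$. By the Cauchy--Schwarz inequality in $t$, this integral equals $\int_M(P\psi)^2+O(\kappa+\eps^{1/2})\|\psi\|_{L^2}^2$. For a small fixed $\kappa$, Lemma \ref{l:coer} now gives $\|\psi\|_{H^1}^2\le c\int\omega f\psi$. Since $\rho(x_0)\le(1+|x-x_0|)\rho(x)$, we deduce
\[
\|\phi\|_{L^2(B_1(x_0))}\le c\|\omega f\|_{L^2}\le c\rho(x_0)^{-2-2\sigma}\|f\|_* .
\]
The equation and the interior gradient estimate give $\|\phi\|_X\le c(\|\phi\|_*+\|f\|_*)$. Moreover, for every $\delta\in(0,1)$,
\[
|\phi(x_0)|\le\delta\|\nabla\phi\|_{L^\infty(B_1(x_0))}+c_\delta\|\phi\|_{L^2(B_1(x_0))}.
\]
Thus $\|\phi\|_X\le c\delta\|\phi\|_X+c_\delta\|f\|_*$, and we take $\delta$ small.
\end{proof}

\subsection{The fixed point argument}
The function $U+\phi$ solves \eqref{AC} if and only if $\cL\phi=G(\phi)$, where
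\[
G(\phi):=\big[\Delta U-W'(U)+zP\phi\big]-\big[W'(U+\phi)-W'(U)-V\phi\big].
\]
By Lemma \ref{l:err}, $U$ and $U+\phi$ lie within $c\eps^\sigma$ of $v_\star(t)$. As $W''$ is continuous, the second bracket is at most $o(1)|\phi|$ in absolute value. Lemma \ref{l:err} also bounds the first bracket, so
\[
\sup_{\phi\in\cB}\|G(\phi)\|_*\to0\qquad\text{as }\eps\to0 .
\]
By Proposition \ref{p:lin}, $T:=\cL^{-1}\circ G$ maps $\cB$ into itself for small $\eps$; the $S$-invariance of $T\phi$ follows from uniqueness. The set $T(\cB)$ is bounded in $X$, hence relatively compact in $C^1_{loc}$.

The map $T$ is continuous. Indeed, if $\phi_k\to\phi$ in $\cB$, then $G(\phi_k)\to G(\phi)$ locally uniformly by Lemma \ref{l:h}. Every limit point $\psi$ of $T\phi_k$ therefore solves $\cL\psi=G(\phi)$ and lies in $X$, so it equals $T\phi$.

By the Schauder--Tychonoff theorem, $T$ has a fixed point $\phi\in\cB$. Then $u_\eps:=U+\phi$ is a bounded $S$-invariant solution of \eqref{AC}. It belongs to $C^2\cap W^{3,2}_{loc}$ by elliptic regularity, and
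\begin{equation}\label{close}
|u_\eps-v_\star(t)|\le c\rho^{-\sigma}\le c\,\eps^\sigma\qquad\text{in }\R^{N+1}.
\end{equation}
Since $t(x/\eps)=\pm\operatorname{dist}(x,\Sigma)/\eps$ for $x\in\Omega_\pm$, this proves part (1) of Theorem \ref{main}. It also shows that the nodal set of $u_\eps$ lies in $\{|t|\le c\rho^{-\sigma}\}$, so it is asymptotic to $C$.

\section{Morse index}\label{s:morse}

Write $u=u_\eps$ and put $Z:=\chi\,\partial_tu$. We denote by $O_2(\rho^{-k})$ a quantity on $\cN$ whose $L^2(dt)$ norm on the normal segment through $y$ is at most $c\rho(y)^{-k}$. Thus $e^{-\gamma|t|}O^*(\rho^{-k})=O_2(\rho^{-k})$ and $O(\rho^{-k})=O_2(\rho^{1/4-k})$.

\subsection{Comparison of the quadratic forms}

\begin{lemma}\label{l:Z}
We have $Z=z+O_2(\rho^{-\sigma})$, $\nabla_yZ=O_2(\rho^{-1})$, and
\[
\Delta Z-W''(u)Z=qz+O_2(\rho^{-2-\sigma}).
\]
\end{lemma}

\begin{proof}
The function $\Delta\phi=W'(u)-\Delta U$ is $O(\rho^{-2-2\sigma})$, and it is uniformly bounded in $C^{0,\sigma/2}$ by Lemmas \ref{l:ode} and \ref{l:h}. By interpolation, its $C^{0,\alpha}$ norm on unit balls is $O(\rho^{-2})$ for some small $\alpha>0$. Schauder estimates give $\nabla^2\phi=O(\rho^{-2})$. So the first and second derivatives of $u-v_\star(\Theta)$ are $O(\rho^{-2})$ in $\cN$, and \eqref{Theta} yields
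\begin{align*}
\nabla u&=v_\star'(\Theta)\nabla t+O_2(\rho^{-1-\sigma}),\\
\nabla^2u&=v_\star''(\Theta)\nabla t\otimes\nabla t+v_\star'(\Theta)\nabla^2t+O_2(\rho^{-1-\sigma}).
\end{align*}
Let $Y:=\partial_tu=\nabla t\cdot\nabla u$. Since $\nabla^2t\,\nabla t=0$ and $v_\star'(\Theta)=z+O_2(\rho^{-\sigma})$, we get
\[
Y=z+O_2(\rho^{-\sigma}),\qquad\nabla Y=v_\star''(\Theta)\nabla t+O_2(\rho^{-1-\sigma}).
\]
This gives the first two claims. Differentiating \eqref{AC} and using \eqref{dist}, we find
\begin{align*}
\Delta Y-W''(u)Y&=2\nabla^2t:\nabla^2u+\nabla\Delta t\cdot\nabla u\\
&=v_\star'(\Theta)\big(2|\nabla^2t|^2+\partial_t\Delta t\big)+O_2(\rho^{-2-\sigma})=qz+O_2(\rho^{-2-\sigma}).
\end{align*}
Where $\chi\ne1$ we have $|Y|+|\nabla Y|\le c\rho^{-2}$. Hence $2\nabla\chi\cdot\nabla Y+Y\Delta\chi=O(\rho^{-5/2})=O_2(\rho^{-9/4})$, and the last claim follows because $\sigma<1/4$.
\end{proof}

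For $\varphi\in C_c^1(M)$ put
\[
\cQ_M(\varphi):=\int_M|\nabla_M\varphi|^2-q\varphi^2,\qquad[\varphi]_M^2:=\int_M\rho^{-\sigma}\big(|\nabla_M\varphi|^2+\rho^{-2}\varphi^2\big).
\]

\begin{proposition}\label{p:forms}
Let $\varphi\in C_c^1(M)$, and let $\psi\in C_c^1(\R^{N+1})$ satisfy $P\psi=0$. Then
\begin{align}
\bQ_u(\varphi Z)&\le c_\star\cQ_M(\varphi)+c[\varphi]_M^2,\label{up}\\
\bQ_u(\varphi Z+\psi)&\ge c_\star\cQ_M(\varphi)-c[\varphi]_M^2.\label{low}
\end{align}
\end{proposition}

\begin{proof}
Let $\bQ_u(\cdot,\cdot)$ be the associated bilinear form. Integration by parts gives, for every $f\in C_c^1(\R^{N+1})$,
\begin{equation}\label{parts}
\bQ_u(\varphi Z,f)=\int\nabla\varphi\cdot(Z\nabla f-f\nabla Z)-\int\varphi f\,\big(\Delta Z-W''(u)Z\big).
\end{equation}
For $f=\varphi Z$ the first integrand is $Z^2|\nabla\varphi|^2$. Integrating in $t$ with Lemma \ref{l:Z} and \eqref{metric}, we obtain
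\begin{equation}\label{diag}
|\bQ_u(\varphi Z)-c_\star\cQ_M(\varphi)|\le c[\varphi]_M^2,
\end{equation}
which contains \eqref{up}.

Now take $f=\psi$. Since $\nabla\varphi\perp\nabla t$, Lemma \ref{l:Z}, \eqref{metric} and the Cauchy--Schwarz inequality give
\[
\bQ_u(\varphi Z,\psi)=\int_M\nabla_M\varphi\cdot\Big(\int z\,\nabla_y\psi\,dt\Big)dy+O\big([\varphi]_M\|\psi\|_{H^1}\big).
\]
Differentiating $P\psi=0$, we see that the inner integral equals $-\int\psi\,\nabla_yz\,dt$, and $\nabla_yz=O_2(\rho^{-1})$. Hence
\[
|\bQ_u(\varphi Z,\psi)|\le c[\varphi]_M\|\psi\|_{H^1}.
\]
Finally, $W''(u)-V\to0$ uniformly as $\eps\to0$ by \eqref{close}, so Lemma \ref{l:coer} gives $\bQ_u(\psi)\ge c^{-1}\|\psi\|_{H^1}^2$. This absorbs the mixed term by Young's inequality, and \eqref{low} follows from \eqref{diag}.
\end{proof}

\subsection{Proof of parts (2) and (3) of Theorem \ref{main}}
If $\varphi(y)=\tilde\varphi(\eps y)$, then
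\[
\cQ_M(\varphi)=\eps^{2-N}\cQ_\Sigma(\tilde\varphi),\qquad[\varphi]_M^2=\eps^{2-N+\sigma}[\tilde\varphi]^2 .
\]
So the right-hand sides of \eqref{up} and \eqref{low} are $c_\star\eps^{2-N}\cQ^{\pm\mu}(\tilde\varphi)$, with $\mu=c\,\eps^\sigma$.

By \eqref{up}, the map $\tilde\varphi\mapsto\varphi Z$ sends a subspace on which $\cQ^\mu$ is negative definite injectively to one on which $\bQ_u$ is.

Conversely, $PZ=c_\star+O(\rho^{-\sigma})>0$. Hence every $f\in C_c^1(\R^{N+1})$ splits as $f=\varphi Z+\psi$, with $\varphi:=Pf/PZ\in C_c^1(M)$ and $P\psi=0$. By \eqref{low}, the linear map $f\mapsto\tilde\varphi$ sends a subspace on which $\bQ_u$ is negative definite injectively to one on which $\cQ^{-\mu}$ is. Therefore
\[
\ind\cQ^{\mu}\le\Morse(u_\eps)\le\ind\cQ^{-\mu},
\]
and Proposition \ref{p:ind} completes the proof.\qed

\begin{remark}\label{gap}
In case \eqref{R} the form $\cQ_\Sigma$ may have a null vector in $\cH$, and Proposition \ref{p:forms} does not decide the sign of $\bQ_u$ in the corresponding direction. The proof in \cite{AR} meets the same obstacle. It keeps its eigenfunctions from escaping to infinity by means of \cite[Lemma 6.9]{AR}. When $\Lambda_0=0$ and the limit eigenvalue is $0$, that lemma is needed with a growing weight, in the form
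\[
\|\jy^{\delta-1}\varphi\|_{L^2}\le c\big(\|\jy^{\delta+1}J_\Sigma\varphi\|_{L^2}+\|\varphi\|_{L^2(K)}\big),\qquad\delta>0 .
\]
Here $K$ is a fixed compact set, $\varphi$ is defined on the part of $\Sigma$ bounded by $\{s=L\}$ and vanishes on its boundary, and $c$ must not depend on $L$. This estimate is false when $\Lambda_0=0$. Take $\hp=(L-s)e_0$, cut off near a fixed value of $s$. By \eqref{cyl}, the left-hand side is of order $e^{\delta L}$, while the right-hand side is $o(e^{\delta L})$ as $L\to\infty$. We therefore regard the exact value of $\Morse(u_\eps)$ in case \eqref{R} as open.
\end{remark}

\end{document}
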